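\documentclass[prl,preprint]{revtex4-1}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal preparation of Wigner-negative light by noisy mesoscopic measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Displacing an ancilla field before detection allows a counter without single-photon resolution to herald Wigner negativity. We determine how noisy the counter can be, optimising over all Wigner-positive resources. Loss, gain noise and finite squeezing combine into one parameter $\eps$. For a read noise of $\sigma\gg1$ photons, the largest mean negativity is an explicit function of $\eps\sigma$, which ranges from infinity to zero. One squeezer, an unbalanced beam splitter and a displacement to $2\sigma^2/\eps$ photons attain it, with asymptotically the same negativity for almost every outcome. Arbitrarily large read noise is therefore compatible with strong negativity and no post-selection. At fixed $\eps$ the optimum decays exponentially in $\sigma^2$, and for small $\eps$ we find the exact exponent. We also show that adaptive Gaussian networks need exponentially many detectors to overcome this decay.
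\end{abstract}

\maketitle

\section{Introduction}

Optical circuits whose states and measurements all have non-negative Wigner functions can be simulated classically \cite{Mari}. The usual way to leave this class is to count the photons in one part of a Gaussian entangled state and keep the other part. Detectors with a linear response are attractive for this task because they are fast and have a wide dynamic range, but their noise often hides individual photons.

Davis, Walschaers, Parigi and Treps proposed displacing the ancilla into the mesoscopic range of such a detector \cite{Davis}. They split a squeezed vacuum at a balanced beam splitter and found numerically that negativity survives 10\% loss and an excess noise factor of 1.1, for a displacement of 16 photons. Their example leaves open how much noise is tolerable, how large the displacement should be, and whether a different resource would do better.

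Several related results are known. Gottesman, Kitaev and Preskill introduced displaced photon counting to make cubic phase states, and estimated semiclassically that the resolution should be finer than $n^{1/3}$ \cite{GKP}. Ghose and Sanders studied that scheme numerically with loss and finite squeezing \cite{Ghose}. More recently, Budinger, Andersen and van Loock numerically optimised the expected logarithmic negativity for a lossy number-resolving detector, and conjectured that the optimum is additive over detectors \cite{Budinger}. Chakrabarty bounded the mean heralded negativity by the steerability of the resource, whatever the detector \cite{Chakrabarty}. Airy profiles like the one used below occur for smoothed spectral projectors of the oscillator \cite{Hanin}, for Kerr evolution \cite{Raza} and for cubic Gaussian states \cite{Arnhem}. To our knowledge, none of these works determines the best negativity obtainable from a detector with read noise.

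Here we solve this problem in the limit of large read noise. We first find the negativity heralded by a family of schemes that includes that of Ref.~\cite{Davis} (Theorem~\ref{thm:scheme}). We then prove that a member of this family is optimal among all resources, Gaussian or not, with the same conditional variance (Theorem~\ref{thm:opt}). Finally, we obtain the exact exponential rate at which the optimum vanishes for a fixed weakly imperfect detector (Theorem~\ref{thm:exp}), and extend the bounds to networks. All results are analytic.

\section{Noisy displaced photon counting}

\subsection{Detector and resource}

The detector has quantum efficiency $\eta$, random gain $M$ and excess noise factor $F=\langle M^2\rangle/\langle M\rangle^2$. When $n$ photons arrive in its single input mode, it returns
\begin{equation}
V=X_1+\dots+X_n+\sigma Z .
\end{equation}
Here $Z$ is standard normal and $\sigma$ is the read noise in units of incident photons. The independent variables $X_j$ equal $0$ with probability $1-\eta$ and $M/(\eta\langle M\rangle)$ otherwise. Thus $\E X=1$ and $\operatorname{Var}X=F/\eta-1$. Writing $z(t)=\E e^{tX}$, the POVM obeys
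\begin{equation}
\int e^{ikv}\,\hat\Pi^v\,dv=e^{-\sigma^2k^2/2}\,z(ik)^{\hat n}.
\label{povm}
\end{equation}

We give each vacuum quadrature unit variance. Let $y$ be the phase-space point of the signal, which may have any number of modes, and let $\beta$ be the complex amplitude of the ancilla just before detection. For $0\le u<1$, a resource belongs to the class $\R_u$ if its Wigner function is a probability distribution $W_S(y)\,dy\,\mu(d\beta|y)$ convolved with Gaussian noise of variance $u$ in each ancilla quadrature.

These classes grow as $u$ decreases, and $\R_0$ consists of all Wigner-positive states. A Gaussian state belongs to $\R_u$ when the covariance of the ancilla conditioned on $y$ is at least $u$. In particular, every Gaussian state in which no quadrature has variance below $e^{-2r}$ belongs to $\R_{e^{-2r}}$, however many squeezers were used to make it.

Two combinations of parameters will appear:
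\begin{equation}
\eps=\frac F\eta-1+u,\qquad \kappa=1-\eta+\eta u .
\end{equation}
Throughout we assume $\eps\le1$, $\kappa>0$ and
\begin{equation}
\E\big[(X-1)^2e^{|X-1|}\big]\le B\operatorname{Var}X
\label{moment}
\end{equation}
for a fixed constant $B$. Binomial loss with Gaussian gain, the model of Ref.~\cite{Davis}, satisfies Eq.~\eqref{moment} with an absolute constant. Unless stated otherwise, positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $B$.

Let $P(v)$ be the outcome density and $W(y|v)$ the heralded Wigner function. With $[w]_-=\max(-w,0)$, the negative volume and its mean are
\begin{equation}
\N(v)=\int [W(y|v)]_-\,dy,\qquad \bar\N=\int P(v)\N(v)\,dv .
\end{equation}
For comparison, a single photon has $\N=2e^{-1/2}-1\approx0.21$. We seek $\N_*=\sup_{\R_u}\bar\N$. This also limits post-selection, because states with negativity at least $n_0$ occur with probability at most $\N_*/n_0$.

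\subsection{Conditional Wigner function}

We use the conditional Wigner function approach of Ref.~\cite{WPT}. Set $b=(1-u)/2$ and
\begin{equation}
h(t)=\frac1{1+b[z(t)-1]},\qquad \psi(t)=[z(t)-1]\,h(t).
\end{equation}
For each intensity $I\ge0$, define a real function $q_I$ of unit integral by
\begin{equation}
\int e^{ikv}q_I(v)\,dv=e^{-\sigma^2k^2/2}\,h(ik)\,e^{I\psi(ik)} .
\label{q}
\end{equation}

\begin{lemma}\label{lem:kernel}
The factor $h(ik)e^{I\psi(ik)}$ is the Fourier transform of a signed measure of total variation at most $1/\kappa$. For every resource in $\R_u$,
\begin{equation}
P(v)W(y|v)=W_S(y)\int\mu(d\beta|y)\,q_{|\beta|^2}(v).
\label{joint}
\end{equation}
Consequently
\begin{equation}
\N_*\le\nu\equiv\sup_{I\ge0}\int[q_I(v)]_-\,dv .
\label{nu}
\end{equation}
\end{lemma}

\begin{proof}
Write $z(ik)=1-\eta+\eta g$, where $g$ is the characteristic function of the rescaled gain. Let $\hat T$ be the operator $(1+\bar n)^{-1}[\bar n/(1+\bar n)]^{\hat n}$ displaced by an amplitude $\sqrt{\eta I}$. For $\bar n\ge0$ it is a displaced thermal state, and
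\[
\operatorname{Tr}[g^{\hat n}\hat T]=\frac{1}{1+\bar n(1-g)}\exp\left[\frac{\eta I(g-1)}{1+\bar n(1-g)}\right].
\]
The identity continues analytically to $\bar n>-1/2$, where $\hat T$ is still trace class. At $\bar n=-b\eta$ the right-hand side is $he^{I\psi}$, and $\|\hat T\|_1=1/(1-2b\eta)=1/\kappa$. Hence $he^{I\psi}=\sum_m\langle m|\hat T|m\rangle g^m$, with coefficients whose absolute values sum to at most $1/\kappa$. This proves the first claim.

For $|z|<1$, the Weyl symbol of $z^{\hat n}$ is $\frac2{1+z}\exp(2|\beta|^2\frac{z-1}{z+1})$ \cite{Cahill}. Averaging it over noise of variance $u$ gives $(1+bw)^{-1}\exp[|\beta|^2w/(1+bw)]$, with $w=z-1$. The exponent has non-positive real part, since $\re w+b|w|^2\le(|z|^2-1)/2$. On the ray from $0$ to $z(ik)$ the prefactor is at most $2/\kappa$ in modulus. Dominated convergence therefore extends the overlap formula to $z=z(ik)$. By Eq.~\eqref{povm}, the two sides of Eq.~\eqref{joint} have the same Fourier transform. Equation~\eqref{nu} follows from the convexity of $[\cdot]_-$.
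\end{proof}

\section{Role of displacement amplitude}

Equation~\eqref{moment} gives $z(t)=e^t+O(\eps|t|^2)$ for $|t|\le1$. On a disc of fixed radius it follows that $\psi(t)-2\tanh(t/2)=O(\eps)$. Direct expansion gives $\psi(0)=0$, $\psi'(0)=1$ and $\psi''(0)=\eps$. Therefore
\begin{equation}
\psi(t)=2\tanh\frac t2+\frac{\eps t^2}{2}+\eps t^3\vartheta(t)
=t+\frac{\eps t^2}2-\frac{t^3}{12}+O(\eps|t|^3+|t|^5),
\label{psi}
\end{equation}
where $\vartheta$ is analytic and bounded by $C$. By Cauchy's estimates the expansion may be differentiated. We fix $k_0>0$, depending only on $B$, such that all this holds for $|t|\le4k_0$ and
\begin{equation}
\re\psi(ik)\le-\eps k^2/4\qquad(|k|\le2k_0).
\label{damp}
\end{equation}

The cubic term in Eq.~\eqref{psi} creates negativity and the quadratic term smooths it out. Their competition is measured by
\begin{equation}
\Delta_I^2=\sigma^2+\eps I,\qquad \gamma_I=I/\Delta_I^3 .
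\end{equation}
At low intensity the read noise dominates, and at high intensity the term $\eps I$ does. Define
\begin{equation}
A_\gamma(x)=\frac1{2\pi}\int e^{-k^2/2+i\gamma k^3/12-ikx}\,dk,\qquad \A(\gamma)=\int[A_\gamma(x)]_-\,dx .
\end{equation}
Put $\ell=(\gamma/4)^{1/3}$ and $a=1/(2\ell^2)$. Shifting the contour gives $\ell A_\gamma(-\ell s)=e^{2a^3/3+as}\Ai(s+a^2)$, so that
\begin{equation}
\A(\gamma)=e^{-a^3/3}\int_{-\infty}^0e^{as}\,[\Ai(s)]_-\,ds,\qquad a^3=2/\gamma^2 .
\label{airy}
\end{equation}
This is also the form taken by the negativity of a cubic Gaussian state \cite{Arnhem}. The function $\A$ is continuous and strictly increasing, from $\A(0)=0$ to $\A(\infty)=\infty$.

A bound on all resources requires an approximation in $L^1$ that is uniform in the intensity. The following is proved in Appendix A.

\begin{lemma}\label{lem:airy}
For each $\Gamma<\infty$ there is a constant $C_\Gamma$ such that, whenever $\sigma\ge1$ and $\gamma_I\le\Gamma$,
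\[
\int\big|\Delta_I\,q_I(I+\Delta_Ix)-A_{\gamma_I}(x)\big|\,dx\le\frac{C_\Gamma}{\sigma}+\frac C\kappa e^{-c\sigma^2}.
\]
\end{lemma}

\section{Conditioning without post-selection}

Consider a pure two-mode Gaussian state with no correlations between $x$ and $p$ quadratures. Let the ancilla have variances $1/u_2$ in $x$ and $1/u_1$ in $p$, and displace it along $x$ by $\alpha=\sqrt N$. Purity makes the $x$ and $p$ covariance matrices mutually inverse, so the ancilla variances conditioned on $y$ are $u_1$ in $x$ and $u_2$ in $p$.

If a fraction $T$ of a squeezed vacuum is sent to the ancilla, then
\begin{equation}
u_1=\frac1{Te^{2r}+1-T},\qquad u_2=\frac1{Te^{-2r}+1-T}.
\label{split}
\end{equation}
Reference~\cite{Davis} uses $T=1/2$. A two-mode squeezed (EPR) state has $u_1=u_2=1/\cosh2r$.

\begin{theorem}\label{thm:scheme}
Take a sequence of these schemes and of detectors with $N\to\infty$ and $\sigma^2/\ln N\to\infty$. Evaluate $\eps$ at $u=u_1$ and write $\Delta=\Delta_N$. Suppose that $\gamma_N\to\gamma\in(0,\infty)$ and $\Delta^{-3/2}\le u_1\le u_2\le\Delta^{1/4}$. Then
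\begin{equation}
\int P(v)\,\big|\N(v)-\A(\gamma)\big|\,dv\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Note that $\Delta\asymp N^{1/3}$ and $u_1\le\Delta^2/N=O(1/\Delta)$. The conditional mean $\beta_1(y)+i\beta_2(y)$ of the ancilla has independent normal components. Their means are $\sqrt N$ and $0$, and their variances are $s_1^2=(1/u_2-u_1)/4$ and $(1/u_1-u_2)/4$. The measure $\mu(\cdot|y)$ is the law of $\beta_1+i(\beta_2+\zeta)$, where $\zeta$ is an independent centred normal variable of variance $(u_2-u_1)/4$. Put
\[
J=\beta_1^2+\beta_2^2,\qquad I=\beta_1^2+(\beta_2+\zeta)^2 .
\]

Except on an event of probability at most $6\exp(-\Delta^{1/10}/2)$, all three variables lie within $\Delta^{1/20}$ standard deviations of their means. Then $|\beta_1-\sqrt N|$ and $|\beta_2|$ are at most $\Delta^{4/5}$, and $|\zeta|\le\Delta^{7/40}$. Hence $I=N(1+o(1))$ and $I-J=o(\Delta)$, uniformly. The exceptional event is negligible because $\|q_I\|_1\le1/\kappa\le1/u_1\le\Delta^{3/2}$.

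Let $\mathsf a(x)=\Delta^{-1}A_\gamma(x/\Delta)$. Lemmas~\ref{lem:kernel} and \ref{lem:airy}, together with the $L^1$ continuity of $A_\gamma$ under shifts, rescaling and changes of $\gamma$, give
\begin{equation}
\iint\big|P(v)W(y|v)-W_S(y)\,\mathsf a(v-J(y))\big|\,dy\,dv\to0 .
\label{fringes}
\end{equation}
Let $p$ be the density of $J$. Integrating over $y$, with and without taking negative parts, shows that $P\N-p*[\mathsf a]_-$ and $P-p*\mathsf a$ tend to zero in $L^1$.

It remains to see that $p$ varies slowly on the scale $\Delta$. Since $s_1=o(\sqrt N)$, the variable $(\beta_1^2-N)/(2s_1\sqrt N)$ tends to a standard normal in total variation. Moreover $s_1\sqrt N\gtrsim\Delta^{11/8}$. A shift by $x\Delta$, with $x$ fixed, therefore changes the law of $\beta_1^2$ by $o(1)$ in total variation. The same holds for $J$, since $\beta_2$ is independent of $\beta_1$. By dominated convergence, $p*\mathsf a-p$ and $p*[\mathsf a]_--\A(\gamma)p$ tend to zero in $L^1$, and the claim follows.
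\end{proof}

Thus a resolution of order $N^{1/3}$ photons suffices for any prescribed negativity, with success probability tending to one. Equation~\eqref{fringes} also describes the states: they have Airy fringes along the curves of constant $J(y)$, and the outcome only fixes where the fringes lie.

Adding noise to the record cannot increase $\bar\N$. If the detector has little or no read noise, we may add noise of standard deviation $N^{1/6}$ without changing $\gamma$. The bound $\liminf\bar\N\ge\A(\gamma)$ therefore holds without the condition on $\sigma$.

\section{Optimal conditioning}

Elementary maximisation gives
\begin{equation}
\max_{I\ge0}\gamma_I=\frac{2}{3\sqrt3\,\eps\sigma},\qquad\text{attained at }I=\frac{2\sigma^2}{\eps}.
\label{gmax}
\end{equation}
This identifies the best displacement, and leads to the main result.

\begin{theorem}\label{thm:opt}
Let $\sigma\to\infty$ with $\eps\sigma\to\xi\in[0,\infty]$ and $\ln(1/\kappa)=o(\sigma^2)$. Then
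\begin{equation}
\lim\N_*=\lim\nu=\A\!\left(\frac2{3\sqrt3\,\xi}\right).
\label{main}
\end{equation}
For $0<\xi<\infty$ the limit is attained, in the sense of Theorem~\ref{thm:scheme}, by a single split squeezed vacuum with
\begin{equation}
e^{-2r}=\max(u,\sigma^{-3/2}),\qquad T=1-\sigma^{-1/4},\qquad N=2\sigma^2/\eps .
\label{design}
\end{equation}
\end{theorem}

\begin{proof}
Suppose $\xi>0$. By Eq.~\eqref{gmax}, $\gamma_I$ is bounded uniformly in $I$, so Lemma~\ref{lem:airy} applies to every intensity with an error that tends to zero. Since $\A$ is increasing, $\limsup\nu$ is at most the right-hand side of Eq.~\eqref{main}. With Eq.~\eqref{nu}, this settles $\xi=\infty$.

For $0<\xi<\infty$, take the scheme of Eq.~\eqref{design}. Equation~\eqref{split} gives $e^{-2r}\le u_1=e^{-2r}(1+o(1))$ and $1\le u_2\le\sigma^{1/4}$. The resource therefore lies in $\R_u$, and replacing $u$ by $u_1$ changes $\eps$ by $o(1/\sigma)$. Hence $\Delta^2\sim3\sigma^2$, and Theorem~\ref{thm:scheme} applies with $\gamma=2/(3\sqrt3\xi)$. This gives the matching lower bound.

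For $\xi=0$, add noise to the record until $\eps\sigma$ equals any chosen $\xi'>0$. The previous case gives $\liminf\N_*\ge\A(2/(3\sqrt3\xi'))$, which is unbounded as $\xi'\to0$.
\end{proof}

Negativity thus survives large read noise precisely when $\eps\sigma$ stays bounded. In Eq.~\eqref{airy} the optimum corresponds to $a^3=27\xi^2/2$. By the standard asymptotics of $\Ai$, it grows as $\xi^{-1/2}$ for small $\xi$ and falls as $\exp[-9\xi^2/2-O(\xi^{2/3})]$ for large $\xi$.

The scheme of Eq.~\eqref{design} has no quadrature of variance below $u$. One squeezer is therefore asymptotically as good as any number of squeezers of the same strength, and as good as any non-Gaussian resource in $\R_u$.

\section{Detectors with fixed loss and gain noise}

When $\eps$ is held fixed, the optimum in Eq.~\eqref{main} vanishes. The remaining negativity lies in a far tail of $q_I$, where Lemma~\ref{lem:airy} gives no information. We treat this regime by a separate argument in Appendix B.

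\begin{theorem}\label{thm:exp}
Fix $\eta$, the gain distribution and $u$, and let $\sigma\to\infty$.

(i) For all sufficiently large $\sigma$, $\N_*\le\nu\le e^{-c\eps^2\sigma^2}$.

(ii) There is $\eps_0>0$, depending only on $B$, with the following property. If $\eps<\eps_0$, the equation $t\psi'(t)=\psi(t)$ has exactly one root $t_*=3\eps+O(\eps^2)$ in $(0,6\eps]$, and
\begin{equation}
\lim_{\sigma\to\infty}\frac{\ln\N_*}{\sigma^2}=\lim_{\sigma\to\infty}\frac{\ln\nu}{\sigma^2}=-\frac{t_*^2}2 .
\end{equation}
For $u>0$ the exponent is attained by an EPR state with $\cosh2r=1/u$, displaced by $N=\sigma^2/|\psi''(t_*)|$ photons.
\end{theorem}

The exponent depends on the whole gain distribution through $\psi$. Its leading term $9\eps^2/2$ agrees with the large-$\xi$ behaviour of Theorem~\ref{thm:opt}.

One might hope to escape these limits by combining many detections. The standard multiplicative bound for quasiprobabilities \cite{Pashayan} shows what this costs.

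\begin{corollary}\label{cor:net}
Let $\eta<1$. Consider any protocol with Wigner-positive inputs, Gaussian operations and measurements, classical feed-forward, and at most $L$ single-mode uses of the detector. Its output satisfies
\begin{equation}
1+2\bar\N\le(1+2\nu)^L,
\label{net}
\end{equation}
with $\nu$ evaluated at $u=0$. If instead $L$ modes of a Gaussian state with covariance at least $u$ are detected in parallel, Eq.~\eqref{net} holds with $\nu$ evaluated at that $u$.
\end{corollary}

\begin{proof}
Follow the joint quasiprobability of the undetected modes and the classical record. Its $L^1$ norm is initially $1$ and finally $1+2\bar\N$. Gaussian steps, even when chosen from the record, act as stochastic kernels and cannot increase this norm. The proof of Eq.~\eqref{joint} extends linearly to signed distributions, so a detection acts by the kernel $q_{|\beta|^2}(v)$. This kernel has $L^1$ norm at most $1+2\nu$. In the parallel case, each detected mode carries independent noise of variance $u$, and the kernel is a product of $L$ such factors.
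\end{proof}

Independent copies of a scheme with mean negativity $\bar\N_1$ give $1+2\bar\N=(1+2\bar\N_1)^L$, so the corollary is asymptotically tight. Under Theorem~\ref{thm:exp}(ii) with $u=0$, the least number of detections that reaches a fixed positive $\bar\N$ obeys $\ln L\sim t_*^2\sigma^2/2$.

Under Theorem~\ref{thm:opt} with $0<\xi<\infty$ and fixed $L$, the largest value of $\E\ln\|W\|_1$ tends to $L\ln(1+2\A)$, with $\A$ as in Eq.~\eqref{main}. The upper bound follows from Jensen's inequality and the lower bound from Theorem~\ref{thm:scheme}. This proves, for detectors with large read noise, the analogue of the additivity conjectured in Ref.~\cite{Budinger}.

\section{Experimental implications}

For a linear detector with large read noise, the relevant figure of merit is $\sigma(F/\eta-1+u)$. Avalanche gain lowers the input-referred read noise but raises $F$, and it is beneficial when it lowers this product. The linear range of the detector should extend beyond $2\sigma^2/\eps$ photons.

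The splitting ratio also matters. At strong squeezing, the balanced splitter of Ref.~\cite{Davis} and the EPR state both have $u_1\simeq2e^{-2r}$, and Theorem~\ref{thm:scheme} shows that they perform equally in the bright limit. The unbalanced splitter reaches $u_1\simeq e^{-2r}$. When squeezing dominates $\eps$, it yields the same negativity with twice the read noise, at eight times the photon number. Asymmetric resources are known to help with number-resolving detectors \cite{Takase,Budinger}. Theorem~\ref{thm:opt} shows that in the present regime no further improvement is possible.

These statements are asymptotic, and we have not evaluated the constants. The parameters simulated in Ref.~\cite{Davis} give $\eps=2/9+2/11\approx0.40$. They are covered by Theorem~\ref{thm:exp}(i), but we do not claim that they satisfy $\eps<\eps_0$. The constructions assume ideal displacement and a lossless signal arm. The upper bounds remain valid with signal loss, which preserves $\R_u$.

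\section{Conclusions and outlook}

We have found the largest mean Wigner negativity that a linear detector with large read noise can herald. It is governed by the product $\eps\sigma$, and displacement into the mesoscopic regime attains it without post-selection. Beyond this threshold the negativity decays exponentially in $\sigma^2$, at a rate that we have determined exactly for small $\eps$. Neither non-Gaussian Wigner-positive resources nor adaptive Gaussian processing removes the decay.

Two questions remain. The first is the exact exponent at large $\eps$, where other saddle points may compete with the one found here. The second concerns a detector that sums the intensity of a growing number of modes, which our single-mode kernel does not describe.

\section{Appendices}

\subsection{Appendix A: Uniform Airy approximation}

We use the Carlson--Beurling inequality $\|w\|_1^2\le\|\hat w\|_2\|\hat w'\|_2$, where $\hat w(k)=\int e^{ikx}w(x)\,dx$. It follows from the Cauchy--Schwarz inequality with weight $1+\lambda^2x^2$, optimised over $\lambda$. It also shows that $\gamma\mapsto A_\gamma$ is continuous in $L^1$.

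For $0<k_1\le k_0$, let $\phi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-k_1,k_1]$ and supported in $[-2k_1,2k_1]$. Split $q_I=q^{\rm lo}+q^{\rm hi}$ by inserting $\phi$ and $1-\phi$ in Eq.~\eqref{q}. Then $q^{\rm hi}$ is the convolution of the measure in Lemma~\ref{lem:kernel} with the inverse transform of $(1-\phi)e^{-\sigma^2k^2/2}$. Applying the inequality to the latter gives, for all $I$ and $\sigma\ge1$,
\begin{equation}
\|q^{\rm hi}\|_1\le C_{k_1}\kappa^{-1}e^{-k_1^2\sigma^2/4}.
\label{hi}
\end{equation}

To prove Lemma~\ref{lem:airy}, take $k_1=k_0$ and drop the subscript $I$ from $\Delta$ and $\gamma$. The transform of $\Delta q^{\rm lo}(I+\Delta x)$ is $\phi(k/\Delta)h(ik/\Delta)e^{\Theta(k)}$, where
\[
\Theta(k)=-\frac{\sigma^2k^2}{2\Delta^2}+I\left[\psi(ik/\Delta)-\frac{ik}\Delta\right].
\]
The transform of $A_\gamma$ is $e^{\Theta_0}$, with $\Theta_0=-k^2/2+i\gamma k^3/12$. For $|k|\le2k_0\Delta$, Eq.~\eqref{damp} gives $\re\Theta\le-k^2/4$. Since $\eps\gamma\le1/\Delta$, Eq.~\eqref{psi} gives
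\[
|\Theta-\Theta_0|+|\Theta'-\Theta_0'|\le C_\Gamma\Delta^{-1}(1+|k|)^5 .
\]
In addition $h(ik/\Delta)=1+O(|k|/\Delta)$, the $k$-derivatives of $h(ik/\Delta)$ and $\phi(k/\Delta)$ are $O(1/\Delta)$, and $1-\phi(k/\Delta)\le|k|/(k_0\Delta)$. The difference of the two transforms and its derivative are therefore bounded on the whole line by $C_\Gamma\Delta^{-1}(1+|k|)^8e^{-k^2/4}$. The Carlson--Beurling inequality, $\Delta\ge\sigma$ and Eq.~\eqref{hi} complete the proof. \hfill$\square$

\subsection{Appendix B: The decay exponent}

We first prove Theorem~\ref{thm:exp}(ii), taking $\eps_0$ as small as the estimates require. Constants written $C'$ or $c'$ may depend on the fixed detector, on $u$ and on the margin $\delta$ introduced below, but never on $I$ or $\sigma$.

Set $k_1=100\eps$. On $|t|\le3k_1$, Eq.~\eqref{psi} gives
\begin{equation}
\psi''=\eps-t/2+O(\eps^2),\qquad\psi'''=-1/2+O(\eps),\qquad\psi''''=O(\eps).
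\label{derivs}
\end{equation}
The function $t\psi'-\psi$ has derivative $t\psi''$, so it equals $\eps t^2/2-t^3/6+O(\eps^2t^2)$. On $(0,6\eps]$ it first increases and then decreases. It has a unique, simple zero $t_*=3\eps+O(\eps^2)$, and we may assume $t_*<3.1\eps$.

Write $\Delta=\Delta_I$, $\lambda=\sigma^2/\Delta^2\in(0,1]$ and
\[
f(t)=\frac{\lambda t^2}2+(1-\lambda)\frac{\psi(t)-t}{\eps},\qquad\rho(t)=tf'(t)-f(t).
\]
Then $f''(0)=1$ and $\rho'=tf''$. The choice of $t_*$ gives
\begin{equation}
\Delta^2\rho(t_*)=\sigma^2t_*^2/2\qquad\text{for every }I .
\label{key}
\end{equation}
By Eq.~\eqref{derivs}, $f''''=O(1)$, and for real $t$ the value of $-f'''(t)$ lies between $0.4(1-\lambda)/\eps$ and $0.6(1-\lambda)/\eps$. In particular $f''$ is non-increasing. Let $t_\lambda$ be the smaller of $t_*$ and the first positive zero of $f''$, if there is one. Then $t_\lambda\ge5\eps/3$.

\emph{Step 1: truncation.} Define
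\[
Q(x)=\frac1{2\pi i}\int_{-ik_1}^{ik_1}h(t)\,e^{\Delta^2f(t)-tx}\,dt,\qquad \Lambda=e^{k_1^2\Delta^2/100}.
\]
Equation~\eqref{damp} gives $\re f(ik)\le-k^2/4$, so $|q^{\rm lo}(I+x)-Q(x)|\le C'e^{-k_1^2\Delta^2/4}$. Plancherel's theorem gives $\|x\,q^{\rm lo}(I+x)\|_2\le C'\Delta^2$. By Cauchy--Schwarz, $q^{\rm lo}(I+x)$ therefore has absolute mass at most $C'\Delta^2\Lambda^{-1/2}$ on $|x|>\Lambda$. Combining these with Eq.~\eqref{hi},
\begin{equation}
\int\big|q_I(I+x)-Q(x)\mathbf 1_{|x|\le\Lambda}\big|\,dx\le C'e^{-k_1^2\sigma^2/300}.
\label{trunc}
\end{equation}
This is negligible against $e^{-\sigma^2t_*^2/2}$, because $k_1^2/300>33\eps^2$ and $t_*^2/2<5\eps^2$.

\emph{Step 2: a descent contour.} For $\tau\in[-t_*,t_\lambda]$, deform the path in $Q$ to the segment $t_s=(1-s)\tau+isk_1$, $0\le s\le1$, and its mirror image in the real axis. We claim that
\begin{equation}
\re[f(t_s)-t_sf'(\tau)]\le-\rho(\tau)-\frac{m\,s^2k_1^2}3,\qquad m=\max\left\{\min(1,f''(\tau)),\frac{2s}3\right\}.
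\label{descent}
\end{equation}

Put $\tau_s=(1-s)\tau$. We first check that $f''(\tau_s)\ge m$. For $\tau\le0$ this is clear, since $f''(\tau_s)\ge1$. For $\tau>0$ we have $0\le f''(\tau)\le1$, and the two-sided bound on $f'''$ gives
\begin{equation}
f''(\tau_s)\ge f''(\tau)+\tfrac23s\,[1-f''(\tau)]\ge m .
\label{curv}
\end{equation}
Between $\tau_s$ and $\tau$ we also have $f''\le3f''(\tau_s)$. This follows from monotonicity if $\tau>0$, and from $1\le f''\le3$ on $[-t_*,0]$ otherwise. Taylor's theorem now gives
\begin{align*}
f(\tau_s)-\tau_sf'(\tau)+\rho(\tau)&\le\tfrac32f''(\tau_s)s^2\tau^2,\\
\re f(t_s)-f(\tau_s)&=-\tfrac12f''(\tau_s)s^2k_1^2+O(s^4k_1^4).
\end{align*}
Here $|\tau|\le k_1/25$, and the remainder is $O(\eps^2)\,m\,s^2k_1^2$. Adding the two lines proves Eq.~\eqref{descent}.

\emph{Step 3: positivity in the centre.} Fix $0<\delta<\eps/16$, and put $\tau_-=-t_*$ and $\tau_+=t_\lambda-\delta$. Applying Eq.~\eqref{curv} at $\tau=t_\lambda$ shows that $f''\ge2\delta/(3t_*)$ on $[\tau_-,\tau_+]$, for every $\lambda$. For $\tau$ in this interval, Eq.~\eqref{descent} gives a uniform Gaussian majorant in the variable $s\Delta$. Laplace's method then yields
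\[
Q\big(\Delta^2f'(\tau)\big)=\frac{h(\tau)\,e^{-\Delta^2\rho(\tau)}}{\sqrt{2\pi\Delta^2f''(\tau)}}\,(1+o(1))
\]
as $\Delta\to\infty$, uniformly in $\lambda$ and $\tau$. Since $\Delta\ge\sigma$, for large $\sigma$ the function $Q$ is positive on the whole interval between $x_\pm=\Delta^2f'(\tau_\pm)$, whatever the value of $I$.

\emph{Step 4: the tails.} For $x>x_+$, use the contour through $\tau_+$. Compared with $x=x_+$, the modulus of the integrand gains the factor $e^{-(1-s)\tau_+(x-x_+)}$. The part $s\le1/2$ therefore contributes at most $C'e^{-\Delta^2\rho(\tau_+)}$ to $\int_{x>x_+}|Q|$. On the part $s\ge1/2$, Eq.~\eqref{descent} and $\rho\ge0$ bound the integrand by $C'e^{-k_1^2\Delta^2/36}$. Its integral over $|x|\le\Lambda$ is within the error in Eq.~\eqref{trunc}. The same argument applies for $x<x_-$, using $\tau_-$. Hence
\begin{equation}
\int[q_I]_-\,dv\le C'\left(e^{-\Delta^2\rho(\tau_+)}+e^{-\Delta^2\rho(\tau_-)}+e^{-k_1^2\sigma^2/300}\right).
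\label{tails}
\end{equation}

On $[-t_*,0]$ we have $f''\ge1$, so $\Delta^2\rho(\tau_-)\ge\sigma^2t_*^2/2$. On the other side $\rho(t_\lambda)\ge\rho(t_*)$, because $f''\le0$ between these points when they differ. Moreover $\rho(t_\lambda)\ge\rho(\eps)\ge\eps^2/5$ and $\rho(t_\lambda)-\rho(\tau_+)\le\delta t_*$. With Eq.~\eqref{key}, these give
\[
\Delta^2\rho(\tau_+)\ge(1-16\delta/\eps)\,\sigma^2t_*^2/2 .
\]
Letting $\sigma\to\infty$ and then $\delta\to0$ in Eq.~\eqref{tails} proves $\limsup\sigma^{-2}\ln\nu\le-t_*^2/2$.

\emph{Step 5: the matching lower bound.} Let $I_*=\sigma^2/|\psi''(t_*)|$, and now take $\Delta$, $f$ and $\rho$ at $I_*$. Then $\lambda$ is independent of $\sigma$, $f''(t_*)=0$ and $t_\lambda=t_*$. For $I=I_*+j$ with $|j|\le1$, the integral defining $Q$ keeps its form, with $h$ replaced by $h_j=he^{j(\psi-t)}$. This function is bounded on the contour and positive at $t_*$.

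Put $x=\Delta^2f'(t_*)+\Delta^{2/3}\theta$ and $t=t_*+\Delta^{-2/3}\omega$. For bounded $\theta$, Eq.~\eqref{descent} with $m=2s/3$ gives the majorant $C'e^{-c'|\omega|^3+C'|\omega|}$. Writing $K=|f'''(t_*)|/2$, dominated convergence gives
\begin{align*}
\Delta^{2/3}e^{\Delta^2\rho(t_*)+t_*\Delta^{2/3}\theta}\,Q(x)&\to\frac{h_j(t_*)}{2\pi i}\int e^{-K\omega^3/3-\theta\omega}\,d\omega\\
&=h_j(t_*)K^{-1/3}\Ai(-K^{-1/3}\theta),
\end{align*}
uniformly in $j$ and bounded $\theta$. The limiting rays have arguments of modulus between $\pi/2$ and $5\pi/6$, so they form an Airy contour. The limit is strictly negative for $K^{-1/3}\theta\in[3,3.5]$. Integrating over this interval and using Eqs.~\eqref{key} and \eqref{trunc}, we obtain for large $\sigma$
\[
\int[q_I]_-\,dv\ge\exp\left(-\sigma^2t_*^2/2-C'\sigma^{2/3}\right)\qquad(|I-I_*|\le1).
\]

For $u>0$, take the EPR state with $\cosh2r=1/u$ and displacement $\sqrt{I_*}$. Its measure $\mu(\cdot|y)$ is a point mass, so Eq.~\eqref{joint} gives exactly $\bar\N=\E\int[q_J]_-\,dv$. Here $J=\beta_1^2+\beta_2^2$, and the normal variables $\beta_1,\beta_2$ have a fixed positive variance. The event $|J-I_*|\le1$ thus has probability at least $c'/\sigma$, which proves the lower bound. For $u=0$, use $\R_{u'}\subset\R_0$ and let $u'\to0$. The simple root $t_*$ depends continuously on $u'$. This completes part (ii).

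\emph{Part (i).} For any $\eps\le1$, Eq.~\eqref{psi} gives $f''(t)=1+O(|t|/\eps)$. Choose $k_1=c_0\eps\le k_0$, with $c_0$ depending only on $B$, so that $|f''-1|\le1/10$ on $|t|\le3k_1$. For $|\tau|\le k_1/25$, Taylor's theorem then gives Eq.~\eqref{descent} with $m=1$. Step 1, Step 3 and the derivation of Eq.~\eqref{tails} apply with $\tau_\pm=\pm k_1/25$. Since $\rho(\tau_\pm)\ge0.45\,\tau_\pm^2$, Eq.~\eqref{tails} gives $\nu\le e^{-c\eps^2\sigma^2}$ for large $\sigma$. \hfill$\square$

\end{document}
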